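\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fr}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\par\noindent\underline{Proof}\quad}
\newcommand{\fin}{$\;\diamond$\par\medskip}

\begin{document}
\title{\bf Curvature Diffusions as Limits of Free Fall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a globally hyperbolic space-time of dimension at least three, we obtain the basic relativistic diffusion and all the curvature diffusions of Franchi and Le Jan as limits in law of deterministic geodesic flows. The approximating metrics are smooth and converge to the given one in $C^\alpha$ for every $\alpha<3/4$. This exponent is sharp: convergence of the metrics in $C^\alpha$ for some $\alpha>3/4$ forces the geodesic flows to converge in measure.
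\end{abstract}

\tableofcontents

\section{Introduction}

A Lorentz-covariant diffusion has to live in phase space. This was found by Dudley [Du], who also constructed the only such process on Minkowski space-time. Franchi and Le Jan extended it to any Lorentz manifold $(\M,g)$ in [F-LJ1]. In [F-LJ2] they let the noise depend on the curvature, with the aim of reading the diffusion as an effect of the space-time on the particle. A similar picture underlies the ``swerves'' of causal set theory [D-H-S].

In all these models the noise is a postulate, added to the geodesic equation. Later work has explored its consequences, such as explosion [B-F] and asymptotic behaviour [A-T]. We ask here whether the postulate can be dispensed with. Can a particle in free fall, in a smooth deterministic metric close to $g$, perform a relativistic diffusion of $(\M,g)$? If so, how close to $g$ can this metric be? We answer both questions.

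\smallskip\noindent
- If $\M$ is globally hyperbolic, of dimension at least 3, every diffusion whose generator is the geodesic field plus a vertical operator in divergence form is a \underline{limit of geodesic flows} (Theorem \ref{th.A}). This covers the basic diffusion, the $\Xi$-diffusions and the sectional diffusion. The metrics converge to $g$ in $C^\alpha$ for all $\alpha<3/4$. The only randomness is in the initial condition, which may have any absolutely continuous law.

\smallskip\noindent
- If smooth metrics converge to $g$ in $C^\alpha$ for some $\alpha>3/4$, their geodesic flows \underline{converge in measure} to that of $g$ (Theorem \ref{th.B}), although the Christoffel symbols may diverge. No diffusion can then appear. This holds in any signature.

\smallskip
Thus geodesic motion has a critical H\"older exponent, in the same sense as energy conservation has in Onsager's conjecture, and the relativistic diffusions lie just below it.

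The closest earlier results concern stochastic acceleration. Kesten and Papanicolaou [K-P] proved that a Newtonian particle in a mixing random potential $\sqrt\e\,V(x/\e)$ has a diffusive momentum as $\e\to0$; see also [D-G-L], [K-R], [B-B]. There the medium is random, the diffusion matrix is dictated by its covariance, and the scaling is that of $C^{1/2}$. Our construction goes beyond the exponent $1/2$ by using resonance instead of independence. On the side of stability, Champagnat and Jabin [C-J] proved that Newton's equation is well posed for a bounded force in $H^{3/4}$. Their exponent concerns the force, so it requires one more derivative than ours. We assume on the other hand that the limiting metric is smooth.

The value $3/4$ has a simple explanation. A wave of length $\e$ and amplitude $\e$, moving with unit acceleration, captures and drags along the particles in a velocity window of width $\sqrt\e$. This is the phase stability principle of particle accelerators [McM]. About $\e^{-1/2}$ waves are needed to cover a fixed range of velocities. With Rudin--Shapiro signs [Ru], their sum has amplitude $\e^{3/4}$.

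We make this rigorous in Section \ref{s.waves}, by means of Moser's twist theorem. In Section \ref{s.scat} we turn the waves into a small scatterer, using the Galilean structure of null coordinates, which goes back to Eisenhart [Ei]. In Section \ref{s.real} we distribute such scatterers in $\M$. Section \ref{s.stab}, which is independent of these three, proves the stability theorem. It extends the idea of velocity averaging [G-L-P-S] to rough trajectories, by an induction on scales of the kind used in Fourier restriction theory [W].

\section{Relativistic diffusions and geodesic flows}

We fix here the notation, which is essentially that of [F-LJ2], and state the results.

\subsection{The bundles $T^1\M$ and $G(\M)$}

Let $(\M,g)$ be a smooth time-oriented Lorentz manifold of dimension $1+d$ and signature $(+,-,\dots,-)$. Let $T^1\M$ be the bundle of future-directed unit vectors $(\xi,\dot\xi)$. Its fibres are copies of the hyperbolic space $\HH^d\subset\R^{1,d}$, with gradient $\nabla^v$ and divergence $\operatorname{div}^v$. We write $\mathcal L^0$ for the geodesic vector field and $\mu$ for the Liouville measure.

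Let $G(\M)$ be the bundle of pseudo-orthonormal frames $\fr=(e_0,\dots,e_d)$ with $e_0\in T^1\M$. A frame is viewed as an isometry $\R^{1,d}\to T_\xi\M$, so that $e_0=\fr p_0$ with $p_0=(1,0,\dots,0)$. Functions on $T^1\M$ are viewed as functions of $e_0$ on $G(\M)$. Let $E_1$ generate the boosts in the direction of $e_1$, and let $V_1$ be the associated vertical vector field.

For $p\in\HH^d$, the frames such that $\fr p=\dot\xi$ form a coset of a compact group, whose invariant probability we denote by $d\fr$. The product of $d\fr$ with the hyperbolic volume in $\dot\xi$ is a Haar measure on the fibre of $G(\M)$. It does not depend on $p$, since the Lorentz group is unimodular.

H\"older norms refer to a fixed locally finite atlas, and distances on $T\M$ to a fixed Riemannian metric.

\subsection{Diffusions in divergence form}

Let $A$ be a smooth field of non-negative symmetric endomorphisms of the vertical tangent spaces of $T^1\M$, and set
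\begin{equation}\label{f.gen}
\mathcal H_A:=\mathcal L^0+\tfrac12\operatorname{div}^v(A\nabla^v).
\end{equation}
As $A$ has a locally Lipschitz square root ([I-W], Proposition IV.6.2), $\mathcal H_A$ generates a unique diffusion $(Z_s)$, possibly up to an explosion time. We call it the \underline{$A$-diffusion}.

The basic relativistic diffusion corresponds to a constant scalar $A$. The $\Xi$-diffusions of [F-LJ2], among which the $R$-diffusion and the energy diffusion, correspond to $A=\Xi\,\mathrm{Id}$. The sectional generator of [F-LJ2] also has the form (\ref{f.gen}), since its vertical part is symmetric with respect to $\mu$ and annihilates constants. Divergence form is natural in our problem, as geodesic flows preserve the Liouville measure.

\begin{defi}\label{d.conv}
Let $g_n$ be smooth Lorentz metrics on $\M$. For a law $\varpi$ on $T^1\M$, let $Z^n_s\in T\M$ be the tangent vector of the affinely parametrized $g_n$-geodesic, and $Z_s$ the $A$-diffusion, both with initial law $\varpi$. The geodesic flows of $g_n$ \underline{converge to the $A$-diffusion} if the following holds for every $\varpi\ll\mu$, every compact $\K\subset T^1\M$ and all $S,\vt>0$. For large $n$, the two processes can be coupled so that, with probability at least $1-\vt$, we have $\dist(Z^n_s,Z_s)\le\vt$ for all $s\le S$ up to the exit time of $Z$ from $\K$.
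\end{defi}

In the absence of explosion, this is convergence in law, uniformly on bounded intervals.

\subsection{The critical exponent}

\begin{theo}\label{th.A}
Let $(\M,g)$ be globally hyperbolic, with $d\ge2$, and let $A$ be as above. There exist smooth Lorentz metrics $g_n$, each equal to $g$ outside a compact set, such that $g_n-g\to0$ in $C^\alpha$ for every $\alpha<3/4$, and whose geodesic flows converge to the $A$-diffusion.
\end{theo}

\begin{theo}\label{th.B}
Let $g_n,g$ be smooth pseudo-Riemannian metrics on a manifold $\M$, with $g_n\to g$ in $C^\alpha_{loc}$ for some $\alpha>3/4$. Let $\K\subset T\M$ be a compact set from which the $g$-geodesics are defined on $[0,S]$. Denote by $Z^n_s(z)$ and $Z_s(z)$ the two geodesic flows. Then
\[
\sup_{0\le s\le S}\dist\big(Z^n_s(z),Z_s(z)\big)\longrightarrow0\qquad\text{in Lebesgue measure on }\K,
\]
the supremum being infinite when $Z^n(z)$ is not defined on $[0,S]$. In the Lorentzian case the same holds for $\K\subset T^1\M$ and the measure $\mu$.
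\end{theo}

\begin{cor}
For $\M$ as in Theorem \ref{th.A} and $A\not\equiv0$, the $A$-diffusion is a limit of geodesic flows of metrics converging to $g$ in $C^\alpha_{loc}$ if $\alpha<3/4$, and is not if $\alpha>3/4$.
\end{cor}

\begin{rem}\rm
$(i)$ On Minkowski space-time the $g_n$ we construct are conformal to $g$. Dudley's diffusion is thus a limit of free falls in metrics which all have the same light cones.

$(ii)$ The curvature of $g_n$ is unbounded, and we make no claim about Einstein's equations or energy conditions for $g_n$. We leave open the endpoint $\alpha=3/4$, as well as Theorem \ref{th.A} for $d=1$.
\end{rem}

\section{A particle in a train of accelerated waves}\label{s.waves}

\subsection{The model equation}

The Rudin--Shapiro signs $r_j=\pm1$, $j\ge0$, satisfy
\begin{equation}\label{f.RS}
\Big|\sum_{j\in I}r_je^{ij\theta}\Big|\le C\,|I|^{1/2}\qquad\text{for every real }\theta\text{ and every interval }I\subset\mathbb N.
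\end{equation}
Indeed the sum over a dyadic block of length $2^k$ has modulus at most $2^{(k+1)/2}$ (see [Ru]), and $I$ is a union of such blocks, with at most two of each length.

Let $N\ge1$, let $L$ be a positive multiple of $2\pi$, and let $c>0$. We redefine $r_j:=0$ for $j\notin[0,N[\,$, and consider
\begin{equation}\label{f.model}
y''=-1+c\sum_j r_j\sin(y-jL\tau),\qquad y\in\R/2\pi\mathbb Z .
\end{equation}
This describes a particle in $N$ waves, seen from a frame with unit acceleration. The flow preserves the area $dy\,dy'$. The velocity gained in the inertial frame is
\[
\Delta(\tau_0,\tau_1):=y'(\tau_1)-y'(\tau_0)+\tau_1-\tau_0 .
\]

\subsection{Capture and its threshold}

We shall use the following form of Moser's theorem [Mo]. Consider an analytic map $(\theta,I)\mapsto(\theta+\omega(I),I)$ of an annulus, with $\omega'\ne0$. There is an integer $k$ such that any map sufficiently $C^k$-close to it, under which each closed curve around the annulus meets its image, has an invariant closed curve around the annulus.

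\begin{lem}\label{l.waves}
The following estimates are uniform in $N$ and $\tau_0$.

$(i)$ For $c\le\bar c$ we have $|\Delta(\tau_0,\tau_1)|\le C(1+|\tau_1-\tau_0|)$, with $C=C(\bar c)$.

$(ii)$ Let $c_0<1$. There is $C=C(c_0)$ such that for $T\ge1$, $L\ge L_0(T,c_0)$, $c\le c_0$ and $j\in\mathbb Z$,
\[
\int_0^{2\pi}\!\!\int_{|y'-jL|\le L/2}\Delta(\tau_0,\tau_0+T)^2\,dy'\,dy\le CT,
\]
where the integral is over the state at time $\tau_0$.

$(iii)$ Let $c_1>1$. There are $c_2>c_1$, $L_1$ and $C$ such that, for $c_1\le c\le c_2$, $L\ge L_1$ and $0\le j<N$, the states at time $\tau_0$ for which $|y'-jL|\le C$ at all times form a set of area at least $1/C$.
\end{lem}

We call the states in $(iii)$ \underline{captured}.

\pf Fix $j\in\mathbb Z$. For $|\omega|\le L/2$ set
\[
S_\omega(\tau):=\sum_{k\ne0}r_{j+k}\,\frac{e^{i(\omega-kL)\tau}}{i(\omega-kL)} .
\]
Abel summation and (\ref{f.RS}) give $|S_\omega|\le C/L$. In the variables $Y:=y-jL\tau$ and $W:=Y'-c\operatorname{Im}(e^{iY}S_0)$, Equation (\ref{f.model}) becomes
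\begin{equation}\label{f.YW}
Y'=W+c\operatorname{Im}(e^{iY}S_0),\qquad W'=-1+c\,r_j\sin Y-c\operatorname{Re}(e^{iY}S_0)\,Y'.
\end{equation}
This system is area preserving and 1-periodic in $\tau$. On bounded sets it differs by $O(1/L)$ from the pendulum
\begin{equation}\label{f.pend}
Y''=-1+c\,r_j\sin Y,
\end{equation}
together with all derivatives in $(Y,W)$, uniformly in $\tau,j,N$.

$(i)$ Choose $j$ so that $\omega:=Y'(\tau_0)$ satisfies $|\omega|\le L/2$. Since $|W'|\le C(1+|W|/L)$, Gronwall's lemma gives
\begin{equation}\label{f.CT}
|Y'(\tau)-\omega|\le C_T\qquad\text{for }|\tau-\tau_0|\le T.
\end{equation}
Take $T=1$ and add up over unit intervals.

$(ii)$ We have
\[
\Delta(\tau_0,\tau_0+T)=c\operatorname{Im}\int_{\tau_0}^{\tau_0+T}e^{i(Y-\omega\tau)}\big(r_je^{i\omega\tau}+S_\omega'\big)\,d\tau .
\]
Integrating by parts and using (\ref{f.CT}), we get $|\Delta|\le C_T(|\omega|^{-1}+L^{-1})\le C'_T/|\omega|$. The region $|\omega|\ge (C_T')^2$ therefore contributes at most $4\pi$ to the integral. On the remaining bounded region we may replace (\ref{f.YW}) by (\ref{f.pend}), with an error which vanishes as $L\to\infty$.

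For the pendulum, $\Delta=c\,r_j\int\sin Y\,d\tau$ and $-2\le Y''\le c_0-1<0$. Van der Corput's lemma gives $|\Delta|\le C$ in all cases, and $|\Delta|\le C/(|\omega|-2T)$ if $|\omega|>2T$. Hence $\iint\Delta^2\le CT$.

$(iii)$ Shifting $Y$ by $\pi$ if necessary, suppose $r_j=1$. For $c=c_1$ the pendulum has a centre, surrounded by closed orbits which fill the inside of a homoclinic loop. Their period is analytic and unbounded, so it has non-zero derivative on some annulus of closed orbits. There the time-one map is a twist map.

For large $L$ and $c$ near $c_1$, the time-one map of (\ref{f.YW}) is $C^k$-close to it. It has the intersection property because it preserves area in the plane. By Moser's theorem it leaves invariant a disc, which contains a fixed neighbourhood of the centre. The solutions issued from this disc have $Y'$ uniformly bounded at all times. At time $\tau_0$ they occupy the same area as at time 0.\fin

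\section{An elementary scatterer in Minkowski space}\label{s.scat}

\subsection{Conformally flat metrics in null coordinates}

Write the points of $\R^{1,d}$ as $(t,z,x)$, with $x\in\R^{d-1}$, and let $e_1$ be the direction of $x^1$. With $u:=t-z$ and $v:=(t+z)/2$, the Minkowski metric is $\eta=2\,du\,dv-|dx|^2$.

Let $\Phi$ be smooth, small and compactly supported. We call \underline{trajectory} a future-directed unit speed geodesic of $(1+2\Phi)\eta$. Its momentum $\pi$ satisfies $2\pi_u\pi_v-|\pi_x|^2=1+2\Phi$. Set
\[
\beta:=\pi_v^{-2},\qquad b:=-\pi_x/\pi_v,\qquad \zeta:=\tfrac12(|b|^2+\beta-1).
\]
With $u$ as the parameter, the trajectories solve a Hamiltonian system in $(v,x\,;\pi_v,\pi_x)$, and
\begin{equation}\label{f.traj}
\frac{dx}{du}=b,\qquad\frac{dz}{du}=\zeta+\beta\Phi,\qquad\frac{d\pi_v}{du}=\frac{\partial_v\Phi}{\pi_v},\qquad\frac{d\pi_x}{du}=\frac{\partial_x\Phi}{\pi_v}.
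\end{equation}
We regard $(\sqrt\beta,b)$ as half-space coordinates of a point of $\HH^d$, which we call the \underline{velocity}. It is the actual tangent vector where $\Phi=0$, and differs from it by $O(|\Phi|)$ elsewhere. The point $p_0$ is $(1,0)$, and there $\partial/\partial b^1=e_1$.

The set of trajectories carries the symplectic volume $m=dv\,dx\,d\pi_v\,d\pi_x$, computed at any fixed $u$. For any function $q\ge0$ on phase space we thus have
\begin{equation}\label{f.Liou}
\int\Big(\int q\,du\Big)dm=\int q\,d\nu,\qquad\text{where }\ d\nu:=du\,dz\,dx\,d\pi_v\,d\pi_x .
\end{equation}

\subsection{Deflecting one velocity in one direction}

The next proposition provides a scatterer whose effect is concentrated near the velocity $p_0$ and in the direction $e_1$.

\begin{prop}\label{p.scat}
Let $\K$ be a compact neighbourhood of $p_0$ in $\HH^d$, and let $0<\vt<1$. For $\e$ in a sequence tending to 0, there are smooth functions $\Phi_\e$, supported in boxes $\D_\e$ which lie in a ball of radius $R_0(d)$, such that
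\[
\|\Phi_\e\|_{C^\alpha}=O(\e^{3/4-\alpha})\qquad(0\le\alpha\le1),
\]
and which have the following properties. Let $\mathcal T_\e$ be the set of trajectories which meet $\D_\e$, and whose incoming velocity $p_1$ or outgoing velocity $p_2$ belongs to $\K$.

$(a)$ The image of $m|_{\mathcal T_\e}$ under $(p_1,p_2)$ converges weakly to a finite measure $Q$.

$(b)$ Outside a subset of $\mathcal T_\e$ whose measure tends to 0, the velocity stays within distance $\vt$ of $p_1$.

$(c)$ For $Q$-almost every pair, $p_1$ and $p_2$ differ only in the coordinate $b^1$. With $\ell:=\dist(p_1,p_2)$, we have
\[
s_Q:=\int\ell^2\,dQ>0\qquad\text{and}\qquad\int_{\dist(p_1,p_0)>\vt}\ell^2\,dQ\le\vt\,s_Q .
\]
\end{prop}

Two effects will combine to give $(c)$. Capture takes place only when $\beta$ exceeds a threshold slightly below 1. Also the box is thin in $z$, which favours $\zeta\approx0$. The horoball $\{\beta\ge1\}$ and the hyperplane $\{\zeta=0\}$ touch at the single point $p_0$.

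\medskip
\pf \emph{1) The waves.} Choose $\rho\le1/10$ so small that the cap
\[
\mathcal C:=\{\beta\ge1-3\rho^2,\ |\zeta|\le\rho^2\},
\]
on which $|b|^2\le5\rho^2$, lies in $\K$ and within distance $\vt$ of $p_0$. Set $\beta_*:=1-2\rho^2$. Let $\K'$ be the closed 1-neighbourhood of $\K$.

We shall choose, in this order, $T$ large, $L$ large, $\delta$ small and $\gamma$ small. The constants $C$ depend only on $d,\K,\rho$. The symbols $O$ and $o$ refer to $\e\to0$ with all other parameters fixed.

Let $N:=\lceil L^{-1}(\e\gamma)^{-1/2}\rceil$, and
\[
y:=\frac{x^1-\gamma u^2/2}{\e},\qquad\tau:=u\sqrt{\gamma/\e},\qquad
\Phi^0_\e:=\frac{\e\gamma}{\beta_*}\sum_{j=0}^{N-1}r_j\cos(y-jL\tau).
\]
Consider the box $\D:=\{0\le u\le1,\ |z|\le\delta,\ |x^i|\le1\}$, and let $\D_\e$ be obtained by relaxing each inequality by $\e$. Set $\Phi_\e:=\chi_\e\Phi^0_\e$, where the cut-off $\chi_\e$ equals 1 on $\D$, is supported in $\D_\e$, and has gradient $O(1/\e)$.

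By (\ref{f.RS}) and Abel summation, the sums $\sum r_je^{ij\theta}$ and $\sum jr_je^{ij\theta}$ are $O(N^{1/2})$ and $O(N^{3/2})$. Hence $\Phi_\e=O(\e^{3/4})$ and $\partial\Phi_\e=O(\e^{-1/4})$, and the H\"older bound follows by interpolation.

Inside $\D$, by (\ref{f.traj}), $\beta$ and $b^2,\dots,b^{d-1}$ are constant. Moreover $y(\tau)$ solves (\ref{f.model}) exactly, with $c=\beta/\beta_*$, and
\begin{equation}\label{f.b1}
b^1=\gamma u+\sqrt{\e\gamma}\;y'.
\end{equation}
So a passage through $\D$ from time $\tau_0$ to time $\tau_1$ changes $b^1$ by $\sqrt{\e\gamma}\,\Delta(\tau_0,\tau_1)$.

\medskip
\emph{2) Regular trajectories.} For each trajectory, consider the $u$-time it spends in $\D_\e\setminus\D$ with velocity in $\K'$. By (\ref{f.Liou}) its $m$-integral is $O(\e)$. Consider also the number of times it meets $\partial\D$ with velocity in $\K'$. The $m$-integral of this number is the flux through the faces, which is $O(1)$. We call a trajectory \underline{regular} if the first quantity is at most $\e^{1/2}$ and the second at most $\e^{-1/4}$. By Markov's inequality, the other trajectories have measure $o(1)$.

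Take a regular trajectory whose velocity is in $\K$ at some instant, and let $\mathfrak r\le1$ be the $u$-time it spends in $\D$. As long as the velocity stays in $\K'$, the layer $\D_\e\setminus\D$ changes it by $O(\e^{1/4})$ in total. By Lemma \ref{l.waves}$(i)$, a passage through $\D$ of duration $u_1-u_0$ changes it by at most $C\gamma(u_1-u_0)+C\sqrt\e$. So the oscillation of the velocity is at most
\begin{equation}\label{f.osc}
C\gamma\,\mathfrak r+o(1),
\end{equation}
and that of its coordinates other than $b^1$ is $o(1)$.

We take $\gamma$ so small that (\ref{f.osc}) is less than $\vt$, which shows that the velocity never leaves $\K'$. We also require that $\gamma\le\rho/8$, and that $\zeta$ and $b$ oscillate by less than $\delta/4$. Then $|dz/du-\zeta|\le\delta/2$, whatever the instant at which $\zeta$ is evaluated. Hence
\begin{equation}\label{f.res}
\mathfrak r\le C\,\frac{\delta}{\delta+|\zeta|}.
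\end{equation}
Since $m(\mathcal T_\e)\le C$, we can extract a sequence along which $(a)$ holds. We have also proved $(b)$ and the first assertion of $(c)$.

Let $[b]$ denote the total change of $b^1$ along a trajectory. On the support of $Q$, $\ell$ is comparable to $|[b]|$. It remains to estimate $\int[b]^2dm$ over regular trajectories of $\mathcal T_\e$.

\medskip
\emph{3) Upper bound outside the cap.} If $|\zeta(p_1)|>\rho^2$, then (\ref{f.osc}) and (\ref{f.res}) give $|[b]|\le C\gamma\delta+o(1)$. These trajectories contribute at most $C\gamma^2\delta^2+o(1)$.

Suppose now $\beta(p_1)<1-3\rho^2$. Then $c\le c_0:=(1-\frac52\rho^2)/\beta_*<1$ along the trajectory. For a point of phase space above $\D$, set $q:=\gamma|\Delta(\tau,\tau+T)|/T$, computed on the solution of (\ref{f.model}) through this point. By Lemma \ref{l.waves}$(i)$,
\[
\Delta(\tau_0,\tau_1)=\frac1T\int_{\tau_0}^{\tau_1}\Delta(\tau,\tau+T)\,d\tau+O(1).
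\]
Summing over the passages through $\D$, we get $|[b]|\le\int q\,du+o(1)$. By the Cauchy--Schwarz inequality, (\ref{f.res}) and (\ref{f.Liou}), these trajectories contribute at most
\[
C\int_{\D\times\K'}1_{\{c\le c_0\}}\,\frac{\delta}{\delta+|\zeta|}\;q^2\,d\nu+o(1).
\]
The other variables being fixed, cut the $(x^1,b^1)$-plane into cells, each made of one period of $y$ and one interval $|y'-jL|\le L/2$. These cells shrink as $\e\to0$. For $L\ge L_0(T,c_0)$, the mean of $q^2$ on each cell is at most $C\gamma^2/(TL)$, by Lemma \ref{l.waves}$(ii)$. The volume of $\D$ is $C\delta$, and $\zeta$ has no critical point. The contribution is therefore at most $C\gamma^2\delta^2\log(1/\delta)/(TL)+o(1)$. Since the complement of $\mathcal C$ is open,
\begin{equation}\label{f.upper}
\int_{p_1\notin\mathcal C}\ell^2\,dQ\le C\gamma^2\delta^2\Big(1+\frac{\log(1/\delta)}{TL}\Big).
\end{equation}

\emph{4) Lower bound.} Apply Lemma \ref{l.waves}$(iii)$ with $c_1:=(1-\rho^2)/\beta_*$, decreasing $c_2$ so that $c_2\beta_*\le1-\rho^2/2$. Let $\mathcal S$ be the set of captured points of phase space such that
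\[
\tfrac13\le u\le\tfrac23,\quad|z|\le\tfrac\delta2,\quad|x^i|\le\tfrac12,\quad c_1\le\beta/\beta_*\le c_2,\quad b^1\ge\tfrac\rho4,\quad\delta\le|\zeta|\le\rho^2 .
\]
These velocities belong to $\mathcal C$. By (\ref{f.b1}), the cells meeting this region have index $j\in[0,N[\,$. So for large $L$ the captured points fill a fraction at least $1/(CL)$ of each of them. The conditions on $\beta$ and $b^1$ leave a non-empty open piece of $\{\zeta=0\}$. Hence, for small $\delta$,
\[
\liminf_{\e\to0}\int_{\mathcal S}\frac{\delta}{|\zeta|}\,d\nu\ge\frac{\delta^2\log(1/\delta)}{CL}.
\]
Along a regular trajectory which meets $\mathcal S$, $z$ is monotone and $|b|\le1/2$, so that $|x^i|<1$ for $0\le u\le1$. It therefore crosses $\D$ in a single passage, of duration $\mathfrak r\ge\delta/(3|\zeta|)$. As it is captured during this passage, (\ref{f.b1}) gives $[b]=\gamma\,\mathfrak r+o(1)$. Its time in $\mathcal S$ being at most $\mathfrak r$, (\ref{f.Liou}) yields
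\[
\int[b]^2\,dm\ge\gamma^2\int_{\mathcal S}\frac{\delta}{3|\zeta|}\,d\nu-o(1),\qquad\text{whence}\qquad s_Q\ge\frac{\gamma^2\delta^2\log(1/\delta)}{CL}.
\]
The ratio of (\ref{f.upper}) to $s_Q$ is thus at most $C\big(L/\log(1/\delta)+1/T\big)$. It is less than $\vt$ for a suitable choice of $T$, then $L$, then $\delta$.\fin

\begin{rem}\label{r.rev}\rm
If $s\mapsto\xi_s$ is a trajectory for $\Phi$, then $s\mapsto-\xi_{-s}$ is a trajectory for $\Phi(-\,\cdot)$, with incoming and outgoing velocities exchanged. The reflected scatterer therefore produces the transposed measure $\check Q(dp_1,dp_2):=Q(dp_2,dp_1)$.
\end{rem}

\section{Construction of the approximating metrics}\label{s.real}

We prove here Theorem \ref{th.A}. We first approximate the diffusion by a geodesic motion with small jumps of the velocity, and then produce these jumps with scatterers.

\subsection{Reductions}

Fix $\alpha<3/4$, $S$, $\vt$, a compact $\K_0\subset T^1\M$, and finitely many continuous probability densities supported in $\K_0$. It suffices to find one metric $g'$, equal to $g$ outside a compact set and with $\|g'-g\|_{C^\alpha}\le\vt$, for which the coupling of Definition \ref{d.conv} exists for these data. The theorem then follows by a diagonal argument, using a countable family of densities which is dense in total variation.

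Multiplying $A$ by a cut-off equal to 1 near $\K_0$, we may assume that it has compact support. Let $\chi\ge0$ be a cut-off equal to 1 on this support.

By [B-S], $\M$ has a smooth function $t$ with timelike gradient whose level sets $\Sigma_t$ are Cauchy hypersurfaces. Let $P_t$ be the part of $T^1\M$ above $\Sigma_t$, and write $\dot t:=dt(\dot\xi)>0$ and $\mu=dt\otimes\mu_t$. The geodesic flow induces diffeomorphisms $P_t\to P_{t'}$. They preserve the measure $m:=\dot t\,\mu_t$, which is the symplectic volume already used in Section \ref{s.scat}.

We parametrize all paths by $t\in[t_-,t_+]$, where this interval contains $t(\K_0)$ in its interior. The affine parameter $s=\int dt/\dot t$ is a continuous functional of the path, so it suffices to compare paths in this parametrization. The forward geodesic images of $\K_0\cup\operatorname{supp}\chi$, up to time $t_+$, form a compact set $\K_1$, which the diffusion cannot leave. Let $\K_2$ be a compact neighbourhood of $\K_1$.

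We use the standard convergence theorem for Markov processes ([S-V], Chapter 11; [E-K], Chapter 4). If the generators, continuous or discrete in time, converge uniformly on smooth compactly supported functions to a diffusion operator with a well posed martingale problem, then the processes converge in law.

In particular $A$ may be replaced by $\chi\,(A+\iota\,\mathrm{Id})$ with $\iota>0$ small. So we assume that $A=\chi A'$, with $A'$ positive definite. Define on $G(\M)$
\[
a(\fr):=c_d\,\chi\,(\det A')^{-1/2}\,\langle A'^{-1}e_1,e_1\rangle^{-(d+2)/2}.
\]
This function is smooth, non-negative, compactly supported and even in $e_1$. Compute in polar coordinates the covariance of the Gaussian law with covariance $A'$. This shows that $\int_{e_0=\dot\xi}a\;e_1\otimes e_1\,d\fr=A$ for a suitable constant $c_d$. As $V_1$ is antisymmetric for the Haar measure, it follows by duality that
\begin{equation}\label{f.aV}
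\int_{e_0=\dot\xi}V_1(a\,V_1f)\,d\fr=\operatorname{div}^v(A\nabla^vf).
\end{equation}

\subsection{Approximation by small jumps}

Let $\K\subset\HH^d$ be a compact neighbourhood of $p_0$ and of all the points $\fr^{-1}\dot\xi$, where $\fr\in\operatorname{supp}a$ and $\dot\xi\in\K_2$ have the same base point. Let $Q$ be given by Proposition \ref{p.scat} for $\K$ and a small parameter $\vt_1$. Define the jump operator
\[
Bf(\xi,\dot\xi):=\frac1{2s_Q}\int(Q+\check Q)(dp_1,dp_2)\int_{\fr p_1=\dot\xi}a(\fr)\,\big[f(\xi,\fr p_2)-f(\xi,\dot\xi)\big]\,d\fr .
\]
Its rate is bounded and vanishes outside a compact set, and its jumps have length at most $\vt_1$. It maps continuous functions to continuous functions.

\begin{lem}\label{l.B}
We have $\big|Bf-\frac12\operatorname{div}^v(A\nabla^vf)\big|\le C\vt_1\|f\|_{C^3}$, with $C$ independent of $\vt_1$.
\end{lem}

\pf Given $(p_1,p_2)$ in the support of $Q$, choose a Lorentz transformation $k$ with $kp_0=p_1$ and $ke^{\ell E_1}p_0=p_2$. It lies in a compact set depending only on $\K$. Set $a_k(\fr):=a(\fr k^{-1})$.

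Change $\fr$ into $\fr k$ in the term coming from $Q$, and into $\fr ke^{\ell E_1}$ in the term coming from $\check Q$. The two inner integrals then add up to
\[
\int_{e_0=\dot\xi}\Big(a_k(\fr)\big[f(\fr e^{\ell E_1})-f(\fr)\big]+a_k(\fr e^{-\ell E_1})\big[f(\fr e^{-\ell E_1})-f(\fr)\big]\Big)d\fr .
\]
By Taylor's formula this equals $\ell^2\int V_1(a_kV_1f)\,d\fr+O(\ell^3\|f\|_{C^3})$.

Suppose that $\dist(p_1,p_0)\le\vt_1$. Since $p_2$ differs from $p_1$ only in $b^1$, we can take $k$ within $C\vt_1$ of the identity or of the reflection $e_1\mapsto-e_1$. Then $\|a_k-a\|_{C^1}\le C\vt_1$. The remaining pairs carry at most the fraction $\vt_1$ of $\ell^2\,dQ$. We conclude by (\ref{f.aV}).\fin

For a small step $h>0$, set $t_k:=t_-+kh$. The formula
\[
\Pi f:=f+h\,Bf/\dot t
\]
defines a Markov kernel on each $P_{t_k}$. Let $Z^h$ be the process which follows the geodesic flow between the times $t_k$, and jumps according to $\Pi$ at these times. Its discrete generator is $(\mathcal L^0+B)/\dot t$, up to an error which vanishes with $h$.

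By Lemma \ref{l.B}, the law of $Z^h$ is as close as we wish to that of the diffusion, if $\vt_1$ and then $h$ are small enough. As the limit is continuous, this holds for the uniform distance. In particular $Z^h$ stays in the interior of $\K_2$ with probability close to 1.

\subsection{Producing the jumps by scattering}

Let $g^\lambda$ be a metric which is $C^0$-close to $g$, and equal to $g$ outside a compact subset of a thin slab around $\Sigma_{t_k}$. Its timelike geodesics cross this slab. They coincide before and after it with two $g$-geodesics, which define two points of $P_{t_k}$. The \underline{scattering map} $\mathsf S^\lambda$ sends the first point to the second, and preserves $m$.

\begin{lem}\label{l.kick}
Let $h$ be small enough. For each $k$ there are smooth metrics $g^\lambda$, equal to $g$ outside a compact subset of $\{|t-t_k|\le C\lambda\}$, with $g^\lambda\to g$ in $C^\alpha$ as $\lambda\to0$, such that
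\[
\int\varphi\;f\circ\mathsf S^\lambda\,dm\longrightarrow\int\varphi\;\Pi f\,dm
\]
for all bounded continuous $f$, and all $\varphi\in L^1(m)$ vanishing outside $\K_2$. Moreover, outside a subset of $\K_2\cap P_{t_k}$ whose measure tends to 0, the $g^\lambda$-geodesic stays within $C\vt_1$ of the incoming $g$-geodesic while it crosses the slab.
\end{lem}

\pf On the frames above $\Sigma_{t_k}$, consider the finite measure
\[
\mathsf n:=\frac{h}{2s_Q}\;a\;\mu_{t_k}\otimes d\fr .
\]
Choose two finite families of frames $(\fr_i^+)$ and $(\fr_i^-)$ in $\operatorname{supp}a$ such that $\lambda^d\sum_i\delta_{\fr_i^\pm}\to\mathsf n$ weakly, for each sign. The projection of $\mathsf n$ on $\Sigma_{t_k}$ has density $O(h)$. So for any given $R$, if $h$ is small enough, we can take all the base points to be $R\lambda$-separated.

In the normal coordinates $\xi\mapsto\exp(\fr_i^\pm\xi)$ we have $g=\eta+O(|\xi|^2)$. In these coordinates we set
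\[
g^\lambda:=g+\chi_0(\xi/\lambda)\,(\eta-g)+2\,\Phi_\e(\pm\xi/\lambda)\,\eta .
\]
Here $\chi_0$ equals 1 on the ball of radius $R_0$ and is supported in the ball of radius $2R_0$, and $\e=\e(\lambda)$ is such that $\e^{3/4-\alpha}/\lambda\to0$. Outside these balls we set $g^\lambda:=g$.

The second term is $O(\lambda)$ in $C^1$, and the third tends to 0 in $C^\alpha$. For $R$ large the balls are disjoint, so $g^\lambda\to g$ in $C^\alpha$. For $R$ large, also, no causal curve meets two of them, since it travels a distance $O(\lambda)$ while crossing the slab.

On the inner ball, $g^\lambda$ is exactly the scatterer of Proposition \ref{p.scat}, or its reflection, dilated by $\lambda$. This dilation multiplies $m$ by $\lambda^d$. A geodesic coming from $\K_2$ enters the inner ball with velocity in $\K$, and outside the scatterer its tangent vector changes by $o(1)$ during the crossing. As there are $O(\lambda^{-d})$ balls, property $(b)$ gives the last assertion.

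To prove the convergence, we may suppose by density that $\varphi$ is continuous and supported in a small neighbourhood of $\K_2$. Write $Q^+:=Q$ and $Q^-:=\check Q$. Property $(a)$, Remark \ref{r.rev} and uniform continuity on compact sets give
\[
\int\varphi\,(f\circ\mathsf S^\lambda-f)\,dm=\sum_{i,\pm}\lambda^d\int\varphi(\fr_i^\pm p_1)\big[f(\fr_i^\pm p_2)-f(\fr_i^\pm p_1)\big]\,dQ^\pm+o(1).
\]
The right-hand side converges to
\[
\iint\varphi(\fr p_1)\big[f(\fr p_2)-f(\fr p_1)\big]\,d(Q+\check Q)\,d\mathsf n .
\]
Disintegrating the Haar measure with respect to $\fr p_1$, we find that this equals $h\int\varphi\,Bf\,d\mu_{t_k}=\int\varphi\,(\Pi f-f)\,dm$.\fin

\subsection{End of the proof of Theorem \ref{th.A}}

Let $g'$ be equal to $g^{\lambda_k}$ in the $k$-th slab, for each $k$, and to $g$ elsewhere. Start a $g'$-geodesic with one of the given densities. The probability that it starts inside a slab tends to 0 with the $\lambda_k$. Let $z_k\in P_{t_k}$ be its outgoing state at the $k$-th slab.

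All the maps involved preserve $m$. Hence the law of the incoming state at the $k$-th slab has a density, bounded independently of the $\lambda_j$. It still has a density after weighting by any bounded function of the earlier states.

Consider the expectation of a product of bounded continuous functions of the initial point and of the $z_k$, including cut-offs which keep the incoming states in $\K_2$. Let the last $\lambda_k$ tend to 0, then the previous one, and so on. At each stage Lemma \ref{l.kick} replaces the last scattering map by the kernel $\Pi$, and leaves an expression of the same form. The iterated limit is the corresponding expectation for $Z^h$.

Since $Z^h$ stays in the interior of $\K_2$ with probability close to 1, we can choose the $\lambda_k$ so that the law of the initial point and of $(z_k)$ is close to that for $Z^h$. We can do this simultaneously for the finitely many densities, with $\|g'-g\|_{C^\alpha}\le\vt$.

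Outside the slabs the path is a $g$-geodesic determined by these states. Inside them it is controlled by the last assertion of Lemma \ref{l.kick}. Its law is thus as close as we wish to that of the diffusion, in the Prokhorov distance associated with uniform convergence. Strassen's theorem ([E-K], Chapter 3) provides the coupling.\fin

\section{Stability of geodesic flows above the exponent 3/4}\label{s.stab}

\subsection{Averaging of the force along rough trajectories}

Let $D:=\dim\M$, and let $\eta$ now be any diagonal matrix with entries $\pm1$. On $\mathbb T^D\times\R^D$ consider the Hamiltonian
\[
\tfrac12\,\eta(p,p)+\sum_lh_l(x)\,\psi_l(p),
\]
where the sum is finite, all functions are smooth, and the $\psi_l$ are supported in the unit ball. In the variable $v=\eta p$, its flow $(X_s,V_s)$ solves a system of the form
\begin{equation}\label{f.XV}
\dot X=V+\sum_lh_l(X)\,\theta_l(V),\qquad\dot V=\sum_{l,i}\partial_ih_l(X)\,\theta_{l,i}(V).
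\end{equation}
It preserves the Lebesgue measure and the set $\Omega:=\mathbb T^D\times\{|v|\le1\}$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with respect to the initial point $z\in\Omega$.

\begin{prop}\label{p.aver}
Let $3/4<\alpha<1$. There are $\delta,C>0$, depending only on $\alpha$, $D$ and the $\psi_l$, such that if $\|h_l\|_{C^\alpha}\le\delta$ for all $l$, then for all smooth $f$ and $\theta$
\[
\Big\|\sup_{t\le1}\Big|\int_0^t\partial_if(X_s)\,\theta(V_s)\,ds\Big|\,\Big\|_1\le C\,\|f\|_{C^\alpha}\|\theta\|_{C^1}.
\]
\end{prop}

Along straight lines, a function of frequency $\lambda$ and size 1 has integrals of order $(\tau/\lambda)^{1/2}$ in $L^2$ over a time $\tau$. We shall show that this almost persists for (\ref{f.XV}) as long as $\tau\le\lambda^{-1/2}$, up to an error controlled in $L^1$.

For dyadic $\lambda\ge1$, let $\F_\lambda$ be the set of real trigonometric polynomials bounded by 1, with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$. The Littlewood--Paley decomposition reads
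\begin{equation}\label{f.LP}
\partial_if=C\|f\|_{C^\alpha}\sum_\nu\nu^{1-\alpha}f_\nu,\qquad f_\nu\in\F_\nu .
\end{equation}
By Fej\'er approximation we may assume that $f$ and the $h_l$ are trigonometric polynomials. Then only frequencies $\nu\le\Lambda$ occur, for some $\Lambda$. No constant will depend on $\Lambda$. Set
\[
F^{f,\theta}_\tau:=\sup_{t\le\tau}\Big|\int_0^tf(X_s)\theta(V_s)\,ds\Big|,\qquad F^f_\tau:=F_\tau^{f,1},\qquad O_\tau:=\sup_{t\le\tau}|V_t-V_0| .
\]
We write $Y\preceq(\mathsf a,\mathsf b)$ if $|Y|\le Y_2+Y_1$ with $\|Y_2\|_2\le\mathsf a$ and $\|Y_1\|_1\le\mathsf b$. This relation is preserved under composition with the flow, and the bounds add up under sums and integrals. Let
\[
\kappa:=\alpha-\tfrac34,\qquad\sigma:=\tfrac12+\kappa,\qquad\mathsf a(\lambda,\tau):=\lambda^{-1}(\lambda\tau)^\sigma,\qquad\mathsf b(\lambda,\tau):=\lambda^{1/2}\tau\;\mathsf a(\lambda,\tau).
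\]
We shall prove the following property for all $\tau\le1$:
\[
(P_\tau)\qquad\begin{cases}F^f_\tau\preceq M\big(\mathsf a(\lambda,\tau),\mathsf b(\lambda,\tau)\big)\quad\text{for }\lambda\le\min(\Lambda,\tau^{-2})\text{ and }f\in\F_\lambda,\\[1mm] \|O_\tau\|_1\le\tau^{1/2}.\end{cases}
\]
The induction goes from $\tau$ to $K\tau$, where $K$ is a large power of 2. We shall choose $K$, then $M\ge1$, then $\delta$. Constants $C$ without a subscript depend on none of them.

\subsection{Comparison of neighbouring trajectories}

For a Lipschitz path $y:[t_0,t_1]\to\R^D$, write $\|y\|:=|y_{t_0}|+\int|\dot y|$.

\begin{lem}\label{l.shift}
Let $f\in\F_\nu$ and $\nu\|y\|\le R$. For $t_0\le t\le t_1$,
\[
\Big|\int_{t_0}^t\big[f(X_s+y_s)-f(X_s)\big]\theta(V_s)\,ds\Big|\le C(1+R)^D\,\nu\|y\|\;F^\sharp .
\]
Here $F^\sharp$ is an average of $\,\sup_{t\le t_1}|\int_{t_0}^t\tilde f(X_s)\theta(V_s)ds|$ over the translates $\tilde f$ of $f$, with respect to a probability which depends only on $R$ and $\nu$.
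\end{lem}

\pf Let $k$ be a Schwartz function whose Fourier transform equals 1 on $\{|\xi|\le2\}$. Then
\[
f(x+y)-f(x)=\int\big[k(\zeta+\nu y)-k(\zeta)\big]\,f(x-\zeta/\nu)\,d\zeta .
\]
Insert this and integrate by parts in $s$. The bracket, as a function of $s$, has supremum and variation at most $\nu\|y\|\,k_R(\zeta)$, where $k_R(\zeta):=\sup_{|\zeta'|\le R}|\nabla k(\zeta+\zeta')|$. Finally $\int k_R\le C(1+R)^D$.\fin

Since translates of $f$ belong to $\F_\nu$, any bound $\preceq$ which is uniform over $\F_\nu$ also holds for $F^\sharp$.

\begin{lem}\label{l.all}
Let $\tau\le1$, and assume $(P_{\tau'})$ for all $\tau'\le\tau$. For every $\nu\le\Lambda$, $f\in\F_\nu$ and $\|\theta\|_{C^1}\le1$,
\begin{equation}\label{f.all}
\nu^{1-\alpha}F^{f,\theta}_{K\tau}\preceq CKM\,\big(\nu^{-1/4}\tau^\sigma,\ \nu^{-\kappa/2}\tau\big).
\end{equation}
\end{lem}

\pf Cutting $[0,K\tau]$ into $K$ intervals, it suffices to bound $F^{f,\theta}_\tau$. We have $F^{f,\theta}_\tau\le F^f_\tau+\tau O_\tau$.

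If $\nu\le\tau^{-2}$, both $\mathsf b(\nu,\tau)$ and $\tau^{3/2}$ are at most $\tau\nu^{-1/4+\kappa/2}$. Hence
\[
F^{f,\theta}_\tau\preceq2M\big(\mathsf a(\nu,\tau),\ \tau\nu^{-1/4+\kappa/2}\big).
\]
If $\nu>\tau^{-2}$, apply this with $\tau':=\nu^{-1/2}$, for which $\mathsf a(\nu,\tau')=\tau'\nu^{-1/4+\kappa/2}$. Covering $[0,\tau]$ by at most $2\tau/\tau'$ intervals of length $\tau'$, we get $\|F^{f,\theta}_\tau\|_1\le CM\tau\nu^{-1/4+\kappa/2}$.

It remains to multiply by $\nu^{1-\alpha}=\nu^{1/4-\kappa}$.\fin

The next lemma says that, at the scale of frequency $\lambda$, most pairs of trajectories separate as free ones do.

\begin{lem}\label{l.two}
Assume $(P_{\tau'})$ for all $\tau'\le\tau$. Set $T:=K\tau$, and suppose $\lambda T^2\le1$. Let $w=(w_x,w_v)$ satisfy $\lambda|w_x|+\lambda T|w_v|\le R$. For $z$ and $z+w$ in $\Omega$, set
\[
\mathsf D_s:=X_s(z+w)-X_s(z)-w_x-s\,w_v .
\]
If $\delta$ is small enough in terms of $K,M,R$, then $\lambda T\sup_{s\le T}|\dot{\mathsf D}_s|\le1/K$ for all such $z$ outside a set $E_w$ of measure at most $\lambda\tau^2$.
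\end{lem}

\pf Let primes refer to the trajectory issued from $z+w$, and set $U:=V'-V-w_v$. Consider the largest interval $[0,t_*]\subset[0,T]$ on which $\lambda T|\dot{\mathsf D}|\le1$ and $\lambda T|U|\le1$. On this interval
\[
\lambda\|X'-X\|\le R+1\qquad\text{and}\qquad\lambda T|V'-V|\le R+1 .
\]
Note that $\lambda^{1-\alpha}T\le1$. The first equation of (\ref{f.XV}) then gives
\[
\lambda T\,|\dot{\mathsf D}-U|\le C_R\,\delta\,(\lambda^{1-\alpha}T+1)\le C_R\,\delta .
\]
The same bound holds at $s=0$, where $U=0$, so that $t_*>0$.

By the second equation and (\ref{f.LP}), each component of $U_t$ is a finite sum of expressions
\[
C\delta\sum_\nu\nu^{1-\alpha}\int_0^t\big[f_\nu(X')\theta(V')-f_\nu(X)\theta(V)\big]\,ds .
\]
For $\nu>\lambda$ we bound the two integrals separately. For $\nu\le\lambda$ we first replace $\theta(V')$ by $\theta(V)$, at a total cost of at most $C_R\,\delta\lambda^{-\alpha}\le C_R\,\delta/(\lambda T)$. We then apply Lemma \ref{l.shift} with $y=X'-X$. We obtain $\lambda T|U|\le C_R\,\delta\,(1+Y)$ on $[0,t_*]$, where $Y$ is a finite sum of terms
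\[
\lambda T\sum_{\nu>\lambda}\nu^{1-\alpha}\big[F_T^{f_\nu,\theta}(z)+F_T^{f_\nu,\theta}(z+w)\big]+\lambda T\sum_{\nu\le\lambda}\frac\nu\lambda\,\nu^{1-\alpha}F^\sharp_\nu(z),
\]
the averages $F^\sharp_\nu$ being taken on $[0,T]$. By (\ref{f.all}),
\[
Y\preceq C_KM\big(\lambda^{3/4}\tau^{1+\sigma},\ \lambda\tau^2\big),\qquad\text{and}\qquad\lambda^{3/4}\tau^{1+\sigma}\le(\lambda\tau^2)^{1/2}.
\]
So the set $E_w:=\{Y>\delta^{-1/2}\}$ has measure at most $C_K(M^2\delta+M\delta^{1/2})\,\lambda\tau^2$. Outside it, $\lambda T|U|$ and $\lambda T|\dot{\mathsf D}|$ are at most $C_R\,\delta^{1/2}$ on $[0,t_*]$. For small $\delta$ this forces $t_*=T$, and gives the lemma.\fin

\subsection{Induction on the time scale}

\begin{lem}\label{l.ind}
There is a choice of $K,M,\delta$ such that, if $K\tau\le1$ and $(P_{\tau'})$ holds for all $\tau'\le\tau$, then $(P_{K\tau})$ holds.
\end{lem}

\pf By (\ref{f.XV}), (\ref{f.LP}) and (\ref{f.all}), we have $\|O_{K\tau}\|_1\le C_KM\delta\,\tau^\sigma$. This is at most $\tau^{1/2}$ for small $\delta$.

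Let now $f\in\F_\lambda$, with $\lambda\le\Lambda$ and $\lambda K^2\tau^2\le1$. Write $\mathsf a,\mathsf b$ for $\mathsf a(\lambda,\tau),\mathsf b(\lambda,\tau)$. We must show that
\begin{equation}\label{f.goal}
F^f_{K\tau}\preceq M\,(K^\sigma\mathsf a,\ K^{1+\sigma}\mathsf b).
\end{equation}
If $\lambda\tau\le1$, then $F^f_{K\tau}\le K\tau\le K\mathsf a$, and it suffices that $M\ge K|\Omega|^{1/2}$. So we assume $\lambda\tau\ge1$.

For $0\le j<K$, let $J_j:=[j\tau,(j+1)\tau]$ and $F_j:=\int_{J_j}f(X_s)\,ds$, extended by 0 outside $\Omega$. By $(P_\tau)$ we have $F_j\preceq M(\mathsf a,\mathsf b)$. The same is true of the averages $F_j^\sharp$ of Lemma \ref{l.shift} on $J_j$.

\medskip
\emph{1) Frequency sectors.} Let $\chi_1,\chi_2$ be smooth even cut-offs. We take $\chi_1=1$ on $\{\frac12\le|\xi|\le2\}$ with support in $\{\frac14\le|\xi|\le4\}$, and $\chi_2=1$ on $\{|\zeta|\le2\}$ with support in $\{|\zeta|\le4\}$. Let $\mathsf T_j$ be the Fourier multiplier on $\mathbb T^D\times\R^D$ with symbol
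\[
\chi_1(\xi/\lambda)\;\chi_2\big((\zeta-j\tau\xi)/(\lambda\tau)\big).
\]
Two such symbols have disjoint supports when $|j-j'|>32$.

We can write $\mathsf T_jF(z)=\int k_j(w)F(z+w)\,dw$, where $k_j$ is obtained from a fixed Schwartz function by a linear change of variables. With
\[
|w|_j:=\lambda|w_x+j\tau w_v|+\lambda\tau|w_v|,
\]
all the moments $\int|k_j(w)|\,|w|_j^n\,dw$ are bounded independently of $j,\lambda,\tau$.

The symbol equals 1 at $(\xi,s\xi)$ when $s\in J_j$ and $\xi$ is in the spectrum of $f$. Hence $\int k_j(w)f(x+w_x+sw_v)\,dw=f(x)$ for $s\in J_j$. Therefore, on $\Omega$,
\[
F_j-\mathsf T_jF_j=\int k_j(w)\,\Gamma_w\,dw,\quad\text{where}\quad\Gamma_w(z):=\int_{J_j}f\big(X_s(z)+w_x+sw_v\big)ds-F_j(z+w).
\]

\emph{2) Each $F_j$ is almost localized in its sector.} Lemma \ref{l.shift}, applied with $y_s=w_x+sw_v$, gives for every $w$
\begin{equation}\label{f.crude}
\Gamma_w\preceq C(1+|w|_j)^{D+1}M\,(\mathsf a,\mathsf b).
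\end{equation}
So there is $R_1=R_1(K)$ such that the region $|w|_j>R_1$ contributes $\preceq K^{-1}M(\mathsf a,\mathsf b)$ to the integral. For $|w|_j\le R_1$, Lemma \ref{l.two} applies with $R=2KR_1$. We split $\Omega$ into three parts.

\smallskip\noindent
- The set where $z+w\notin\Omega$ has measure at most $C|w_v|\le C|w|_j/(\lambda\tau)$, and there $|\Gamma_w|\le\tau$. The $L^2$ norm of this part is at most $C|w|_j^{1/2}(\tau/\lambda)^{1/2}\le C|w|_j^{1/2}\mathsf a$.

\smallskip\noindent
- On $E_w$ we use (\ref{f.crude}) and the Cauchy--Schwarz inequality. Since $|E_w|^{1/2}\mathsf a\le\mathsf b$, the $L^1$ norm of this part is at most $C(1+|w|_j)^{D+1}M\mathsf b$.

\smallskip\noindent
- Elsewhere we have $X_s(z)+w_x+sw_v=X_s(z+w)-\mathsf D_s$, with $\lambda\|\mathsf D\|\le1/K$ on $J_j$. Lemma \ref{l.shift}, applied along the trajectory of $z+w$, gives $|\Gamma_w(z)|\le CK^{-1}F_j^\sharp(z+w)$.

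\smallskip\noindent
Integrating in $w$, we obtain
\begin{equation}\label{f.loc}
F_j-\mathsf T_jF_j\preceq C\,\big(\mathsf a+K^{-1}M\mathsf a,\ M\mathsf b\big).
\end{equation}

\emph{3) Orthogonality.} Write $F_j=G_j+B_j$, with $\|G_j\|_2\le M\mathsf a$ and $\|B_j\|_1\le M\mathsf b$. Then $\sum_j\|\mathsf T_jB_j\|_1\le CKM\mathsf b$. By Plancherel's theorem and the bounded overlap of the symbols,
\[
\Big\|\sum_{j\in I}\mathsf T_jG_j\Big\|_2^2\le C\,|I|\,M^2\mathsf a^2\qquad\text{for every set }I\text{ of indices}.
\]
Any initial segment of indices is a union of dyadic intervals, with at most one of each length. Hence
\[
\Big\|\max_{n\le K}\Big|\sum_{j<n}\mathsf T_jG_j\Big|\,\Big\|_2\le CK^{1/2}\log K\;M\mathsf a .
\]
Now $F^f_{K\tau}$ is at most $\max_n|\sum_{j<n}F_j|$ plus the maximum of $K$ time shifts of $F^f_\tau$. The latter maximum is $\preceq M(K^{1/2}\mathsf a,K\mathsf b)$. Together with (\ref{f.loc}), this gives
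\[
F^f_{K\tau}\preceq C\,\big(K^{1/2}\log K\;M\mathsf a+K\mathsf a,\ KM\mathsf b\big).
\]
Since $\sigma>1/2$, we get (\ref{f.goal}) by choosing $K$ large and then $M$ large. Finally we choose $\delta$ as required above and by Lemma \ref{l.two}.\fin

\noindent\underline{Proof of Proposition \ref{p.aver}}\quad
For $\tau\le1/\Lambda$ the first half of $(P_\tau)$ is trivial, because $F^f_\tau\le\tau\le\mathsf a(\lambda,\tau)$. The second half holds for small $\tau$, because $\dot V$ is bounded. By Lemma \ref{l.ind}, $(P_\tau)$ then holds for all $\tau\le1$. Apply (\ref{f.all}) with $\tau=1$ to each term of (\ref{f.LP}). The dyadic series $\sum_\nu(\nu^{-1/4}+\nu^{-\kappa/2})$ converges, since $\kappa>0$.\fin

\subsection{Proof of Theorem \ref{th.B}}

We may suppose $\alpha<1$. We work first with the flows on $T^*\M$, which all preserve the same symplectic volume.

Fix a covector, and a chart centred at its base point, with $g^{ij}(0)=\eta^{ij}$. Dilate the chart by a large factor and multiply the metrics by the corresponding constant, which does not change the geodesics. The functions $g^{ij}-\eta^{ij}$, and $g_n^{ij}-\eta^{ij}$ for large $n$, then have arbitrarily small $C^\alpha$ norm on the unit ball. By homogeneity of the geodesic flows, we may also assume that the covector has Euclidean norm less than $1/4$.

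After cut-offs in $x$ and $p$, the Hamiltonians $\frac12g_n^{ij}p_ip_j$ and $\frac12g^{ij}p_ip_j$ take the form considered in Proposition \ref{p.aver}. They have the same functions $\psi_l$, and their coefficients satisfy $h^n_l\to h_l$ in $C^\alpha$. Let $\mathcal X$ be the smooth vector field (\ref{f.XV}) of the limit. The flow $Z^n$ satisfies
\[
Z^n_t=z+\int_0^t\mathcal X(Z^n_s)\,ds+\mathsf e^n_t,
\]
where $\mathsf e^n_t$ is made of the integrals of $(h^n_l-h_l)\,\theta_l$ and $\partial_i(h^n_l-h_l)\,\theta_{l,i}$ along $Z^n$. Apply Proposition \ref{p.aver} to the flow $Z^n$, with $f=h^n_l-h_l$. Gronwall's lemma then yields
\[
\Big\|\sup_{t\le1}|Z^n_t-Z_t|\Big\|_1\le C\,\Big\|\sup_{t\le1}|\mathsf e^n_t|\Big\|_1\le C\sum_l\|h^n_l-h_l\|_{C^\alpha}\longrightarrow0 .
\]
Near the chosen covector, and for a short time, the cut-offs play no role for $Z$, nor for any trajectory close to it. So every point of $T^*\M$ has a neighbourhood on which the geodesic flows converge in measure, uniformly on a short time interval.

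Cover by finitely many such neighbourhoods the compact set swept out by the $g$-geodesics under consideration, and cut $[0,S]$ into short intervals. The exceptional set of each step pulls back under the $g_n$-flow to a set of no larger measure, and the $g$-flow is continuous. This gives convergence in measure on $[0,S]$.

The maps $\dot\xi\mapsto g_n(\dot\xi,\cdot)$ converge locally uniformly, with Jacobians bounded above and below. So the result transfers to $T\M$. Finally, the geodesic issued from $c\,\dot\xi$ is a reparametrization of the one issued from $\dot\xi$. Applying the result to the vectors $c\,\dot\xi$, with $\dot\xi\in\K\subset T^1\M$ and $c\ge1$ close to 1, gives the last assertion.\fin

\section{References}

{\small\parindent0pt\parskip4pt
{\bf [A-T]} Angst J., Tardif C. {\it On the Poisson boundary of the relativistic Brownian motion.} Ann. Inst. H. Poincar\'e Probab. Statist. 56, 2792--2821, 2020.

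{\bf [B-F]} Bailleul I., Franchi J. {\it Nonexplosion criteria for relativistic diffusions.} Ann. Probab. 40, 2012; arXiv:1007.1893.

{\bf [B-B]} Bardos C., Besse N. {\it Diffusion limit of the Vlasov equation in the weak turbulent regime.} J. Math. Phys. 62, 2021; arXiv:2110.05914.

{\bf [B-S]} Bernal A.N., S\'anchez M. {\it Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes.} Comm. Math. Phys. 257, 43--50, 2005.

{\bf [C-J]} Champagnat N., Jabin P.-E. {\it Well posedness in any dimension for Hamiltonian flows with non BV force terms.} Comm. Partial Differential Equations 35, 786--816, 2010.

{\bf [D-H-S]} Dowker F., Henson J., Sorkin R.D. {\it Quantum gravity phenomenology, Lorentz invariance and discreteness.} Mod. Phys. Lett. A 19, 1829--1840, 2004.

{\bf [Du]} Dudley R.M. {\it Lorentz-invariant Markov processes in relativistic phase space.} Arkiv f\"or Matematik 6, 241--268, 1965.

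{\bf [D-G-L]} D\"urr D., Goldstein S., Lebowitz J.L. {\it Asymptotic motion of a classical particle in a random potential in two dimensions: Landau model.} Comm. Math. Phys. 113, 209--230, 1987.

{\bf [Ei]} Eisenhart L.P. {\it Dynamical trajectories and geodesics.} Ann. of Math. 30, 591--606, 1929.

{\bf [E-K]} Ethier S.N., Kurtz T.G. {\it Markov processes: characterization and convergence.} Wiley, 1986.

{\bf [F-LJ1]} Franchi J., Le Jan Y. {\it Relativistic diffusions and Schwarzschild geometry.} Comm. Pure Appl. Math. 60, 187--251, 2007.

{\bf [F-LJ2]} Franchi J., Le Jan Y. {\it Curvature diffusions in general relativity.} Comm. Math. Phys. 307, 351--382, 2011.

{\bf [G-L-P-S]} Golse F., Lions P.-L., Perthame B., Sentis R. {\it Regularity of the moments of the solution of a transport equation.} J. Funct. Anal. 76, 110--125, 1988.

{\bf [I-W]} Ikeda N., Watanabe S. {\it Stochastic differential equations and diffusion processes.} North-Holland Kodansha, 1981.

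{\bf [K-P]} Kesten H., Papanicolaou G.C. {\it A limit theorem for stochastic acceleration.} Comm. Math. Phys. 78, 19--63, 1980.

{\bf [K-R]} Komorowski T., Ryzhik L. {\it Diffusion in a weakly random Hamiltonian flow.} Comm. Math. Phys. 263, 277--323, 2006.

{\bf [McM]} McMillan E.M. {\it The synchrotron: a proposed high energy particle accelerator.} Phys. Rev. 68, 143--144, 1945.

{\bf [Mo]} Moser J. {\it On invariant curves of area-preserving mappings of an annulus.} Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 1--20, 1962.

{\bf [Ru]} Rudin W. {\it Some theorems on Fourier coefficients.} Proc. Amer. Math. Soc. 10, 855--859, 1959.

{\bf [S-V]} Stroock D.W., Varadhan S.R.S. {\it Multidimensional diffusion processes.} Springer, 1979.

{\bf [W]} Wolff T. {\it A sharp bilinear cone restriction estimate.} Ann. of Math. 153, 661--698, 2001.
\par}

\bigskip\noindent
\underline{A.M.S. Classification}: Primary 58J65, secondary 53C22, 53C50, 60F17, 83C10.

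\smallskip\noindent
\underline{Key Words}: Relativistic diffusions, Geodesic flow, H\"older convergence of metrics, Stochastic acceleration, Velocity averaging.

\end{document}
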